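# Uniform asymptotics and a freezing transition for the first hitting times of non-backtracking random walks on Erdős–Rényi networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with proofs, the distribution of the first hitting time $d$ of a non-backtracking random walk on an Erdős–Rényi network of $N$ nodes and mean degree $c$. The walk ends when it revisits a node or is trapped. An exact mapping onto a mean-field ferromagnet yields a closed expression for $P(d>\ell)$, whose logarithm has an error of order $\ell/N$, uniformly over all mean degrees and all path lengths up to Hamiltonian paths. For short paths it reduces to an exponential factor times a Rayleigh factor, as predicted by Tishby, Biham and Katzav, but with a different Rayleigh parameter. The solution extends to walks which avoid the last $S$ visited nodes, for every $S$. We also determine the decay rate of the tail on a single network, for $1\ll\ell\ll N$. It equals the ensemble rate throughout this range if and only if $c\ge c_*\simeq1.12$. For $1<c<c_*$ the tail undergoes a freezing transition at a length of order $\ln N$, beyond which it decays strictly faster.

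## 1. Introduction

A non-backtracking random walk (NBW) moves to a random neighbor of its current node, excluding the node it has just left [1]. Its first hitting time $d$ is the number of steps it completes before it either returns to a visited node (retracing) or has no permitted move (trapping). This time models, for example, the lifetime of a forager which exhausts every site it visits.

For Erdős–Rényi (ER) networks, Tishby, Biham and Katzav [2] obtained the approximation

$$P(d>\ell)\simeq\exp\left[-\frac{\ell(\ell-1)}{2\alpha^2}-\beta\ell\right],\qquad \alpha^2=\frac{N(c+1)}{c},\qquad \beta=-\ln(1-e^{-c}).\tag{1}$$

They also treated self-avoiding walks [3], simple random walks [4] and random regular graphs [5]. The derivation of Eq. (1) is heuristic. It replaces the mean of a ratio of degrees by a ratio of means, and it neglects the effect of survival on the links of the visited nodes.

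Recent rigorous work bounds the order of the self-intersection time on deterministic graphs. Bencs et al. [6] obtained $O(\sqrt N\ln N)$ for bounded degrees of at least three, and Dozier [7] obtained $O(\sqrt N)$ for regular graphs of fixed degree at least three. These bounds do not give the distribution and do not apply to networks with leaves.

In this paper we calculate $P(d>\ell)$ over its entire support, with a uniform error bound. The result confirms the value of $\beta$. It shows that the coefficient $c/(c+1)$ in $1/\alpha^2$ must be replaced by

$$\kappa(c)=1-c\left(\frac1c-\frac1{e^c-1}\right)^2,\tag{2}$$

and it remains valid for long paths, where the Rayleigh form fails. We then show that the ensemble average need not describe the tail on an individual network. The mechanism is the freezing known for directed polymers on trees [8]. A related gap between quenched and annealed growth rates occurs for self-avoiding walks on percolation clusters [9].

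The paper is organized as follows. Sec. 2 defines the models and Sec. 3 gives an exact representation. Sec. 4 presents the distribution for the NBW, and Sec. 5 its mean and the two termination mechanisms. Sec. 6 treats generalized NBWs and Sec. 7 treats a single network. The results are discussed in Sec. 8. The two longer proofs appear in Appendices A and B.

## 2. The random walk models

Each pair among $N\ge3$ nodes is linked independently with probability $p\in(0,1]$. We write

$$q=1-p,\qquad c=(N-1)p,\qquad c(t)=(N-1-t)p .$$

A walk with memory $S\ge1$ starts at a uniformly chosen node $x_0$. At $x_j$, all nodes except $x_j,x_{j-1},\dots,x_{j-S}$ are *permitted*, and their number is

$$m_j=N-1-\min(j,S).$$

The walker moves to a uniformly chosen permitted neighbor. It terminates if there is none, or if the chosen node has been visited. The terminating step is not counted in $d$. The NBW is the case $S=1$, and the self-avoiding walk is the case $S=N-1$.

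Let $Q_t$ be the probability, over the network and the walk, that $d\ge t$. As in [2], we condition on a non-isolated initial node. Thus

$$P(d>\ell)=\frac{Q_{\ell+1}}{Q_1}=\prod_{t=1}^{\ell}r_t,\qquad r_t=P(d>t\,|\,d>t-1)=\frac{Q_{t+1}}{Q_t}.$$

We denote by $T_t$ the probability of trapping at $x_t$, given $d\ge t$. Except in Theorem 3 and its proof, the constants $C$ and those implied by $O(\cdot)$ are absolute. In particular, they do not depend on $p$ or $S$.

## 3. The network as seen by a surviving walker

Give every ordered pair of nodes an independent label $U(x,x')$, uniform in $[0,1]$. Let the walker at $x$ choose the permitted neighbor with the smallest label. This reproduces the model, since no node is left twice before termination.

Fix distinct nodes $x_0,\dots,x_t$, and require that the walker follows them with $U(x_j,x_{j+1})=v_j$. The $t$ links of the path must be present. Moreover, for each $j<t$, none of the $m_j-1$ other permitted nodes may be a neighbor of $x_j$ with a label below $v_j$.

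Write $i\sim j$ if $|i-j|>S$. Sums and products over $i\sim j$ run over $0\le i<t$, and $D_j$ denotes their number of terms. A pair $\{x_i,x_j\}$ with $i\sim j$ and $i,j<t$ is subject to two of the above conditions. It contributes the factor

$$q+p(1-v_i)(1-v_j)=(1-pv_i)(1-pv_jw_i),\qquad w_i=\frac{1-v_i}{1-pv_i}\in[0,1].\tag{3}$$

Every other condition at $x_j$ concerns a pair of its own and contributes $1-pv_j$. Distinct pairs are independent, so exactly

$$Q_t=\frac{(N-1)!\,p^t}{(N-1-t)!}\int_{[0,1]^t}\prod_{j<t}(1-pv_j)^{m_j-1-D_j}\prod_{\substack{i<j<t\\ i\sim j}}\big[q+p(1-v_i)(1-v_j)\big]\,dv .\tag{4}$$

The factor (3) also equals $(1-pv_i)(1-pv_j)+pq\,v_iv_j$. Hence Eq. (4) is the partition function of a ferromagnet with spins $v_j$.

Let $\langle\cdot\rangle$ denote the average with respect to the normalized integrand, which is the law of the labels given the path. For $0\le j\le t$ define

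$$g_j(v)=(1-pv)^{m_j-1-D_j}\prod_{i\sim j}(1-pvw_i).$$

For $j<t$, the density of $v_j$ given the other spins is proportional to $g_j$. Given the path and the spins, the current node $x_t$ is linked independently to each unvisited node with probability $p$, and to each $x_i$ with $i\sim t$ with the reduced probability $pw_i$. Using this fact, and comparing Eq. (4) at $t$ and $t+1$, we obtain

$$T_t=\langle q\,g_t(1)\rangle,\qquad r_t=c(t)\left\langle\int_0^1g_t(v)\,dv\right\rangle .\tag{5}$$

## 4. The distribution of first hitting times of the NBW

Define

$$\phi(z)=\frac{1-e^{-z}}{z},\qquad \mu(z)=-\frac{\phi'(z)}{\phi(z)}=\frac1z-\frac1{e^z-1}.$$

As shown in Appendix A, $\mu$ is decreasing and convex on $[0,\infty)$, and

$$\mu\le\min\left(\frac12,\frac1z\right),\qquad|\mu'|\le\min\left(\frac1z,\frac2{z^2}\right),\qquad|\mu''|\le\frac2{z^2}.\tag{6}$$

For $0\le y\le1$, let $z=z(y)$ be the positive solution of

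$$z=c\,[1-y\,\mu(z)].\tag{7}$$

The function $H(z)=z-c+cy\mu(z)$ is convex, with $H(0)\le-c/2$ and $H(c)\ge0$. The solution is therefore unique. It satisfies $c(1-y/2)\le z\le c$ and $H'(z)\ge -H(0)/z\ge1/2$.

**Theorem 1.** *Let $S=1$ and $0<p\le1$. For $1\le t\le N-2$ and $z=z\big(t/(N-1)\big)$,*

$$r_t=c(t)\,\frac{1-e^{-z}}{z}\;e^{O(1/N)},\qquad T_t=e^{-z}+O(1/N).\tag{8}$$

*For $0\le\ell\le N-2$ and $z=z\big(\ell/(N-1)\big)$,*

$$P(d>\ell)=\frac{(N-2)!}{(N-2-\ell)!\,(N-1)^{\ell}}\left[\frac{c\,(1-e^{-z})}{z}\right]^{\ell}\exp\left[-\frac{(N-1)(c-z)^2}{2c}+O\!\left(\frac{\ell}{N}\right)\right].\tag{9}$$

*Proof.* Eq. (8) is proved in Appendix A. To obtain Eq. (9), set

$$\Psi(y)=y\ln[c\phi(z(y))]-\frac{(c-z(y))^2}{2c}.$$

By Eq. (7) the terms containing $z'(y)$ cancel in $\Psi'$. Hence

$$\Psi'(y)=\ln[c\phi(z)],\qquad \Psi''(y)=\frac{c\mu(z)^2}{H'(z)}\in[0,2],$$

where we used Eq. (6) and $z\ge c/2$. Since $\Psi(0)=0$,

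$$\sum_{t=1}^{\ell}\Psi'\!\left(\frac t{N-1}\right)=(N-1)\,\Psi\!\left(\frac{\ell}{N-1}\right)+O(\ell/N).$$

Multiplying the factors $r_t$, with $c(t)=c\,(N-1-t)/(N-1)$, gives Eq. (9). ∎

Eq. (9) is asymptotically exact for all $\ell=o(N)$, and correct to within a constant factor on the whole support. For fixed $c$ and $\ell/N\to y\in[0,1]$ it gives the large deviation rate

$$-\frac1N\ln P(d>\ell)\to y+(1-y)\ln(1-y)-\Psi(y).$$

In particular, the NBW traces a Hamiltonian path with probability $e^{-N[1-\Psi(1)]+o(N)}$.

We now compare with Eq. (1). Eqs. (6) and (7) give $z=c-cy\mu(c)+O(cy^2)$. For $y=t/(N-1)\le1/2$ it follows that

$$\ln[c(t)\phi(z)]=-\beta-\kappa y+O(y^2),$$

where $\kappa=1-c\mu(c)^2\in[1/2,1]$ is the coefficient in Eq. (2). Summing over $t$, we find for $\ell\le(N-1)/2$

$$P(d>\ell)=\exp\left[-\beta\ell-\frac{\kappa\,\ell^2}{2N}+O\!\left(\frac\ell N+\frac{\ell^3}{N^2}\right)\right].\tag{10}$$

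The Rayleigh parameter is thus $\alpha^2=N/\kappa$. The two coefficients compare as follows.

| $c$ | 1 | 2 | 3 | 4 | 10 |
|---|---|---|---|---|---|
| $\kappa(c)$ | 0.825 | 0.764 | 0.763 | 0.786 | 0.900 |
| $c/(c+1)$ | 0.500 | 0.667 | 0.750 | 0.800 | 0.909 |

They differ by less than 2% at $c=3$, $4$ and $10$, which is consistent with the agreement reported in [2] for these values. Nevertheless, for any fixed $c$ at which they differ, the ratio between Eq. (1) and the true tail tends to zero or infinity when $\sqrt N\ll\ell\ll N$.

## 5. The mean and the two termination mechanisms

The bounds on $z$ give $c(t)\phi(z)\le e^{-\beta}(1-y)/(1-y/2)\le e^{-\beta-y/2}$. Hence, for all $\ell$,

$$P(d>\ell)\le C\exp\left(-\beta\ell-\frac{\ell^2}{4N}\right).\tag{11}$$

By Eqs. (10) and (11), $P(d>\ell)$ differs from $e^{-\beta\ell-\kappa\ell^2/(2N)}$ by at most

$$C\left(\frac\ell N+\frac{\ell^3}{N^2}\right)e^{-\beta\ell-\ell^2/(4N)}\le \frac{C'}{\sqrt N}\,e^{-\beta\ell-\ell^2/(8N)} .$$

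The sums over $\ell$ of $e^{-\beta\ell-\kappa\ell^2/(2N)}$ and of $e^{-\beta\ell-\ell^2/(8N)}$ are both of order $1+\min(1/\beta,\sqrt N)$. Therefore, uniformly in $c$,

$$\ell_{\rm mean}=\left[1+O(N^{-1/2})\right]\sum_{\ell\ge0}e^{-\beta\ell-\kappa\ell^2/(2N)} .$$

Eq. (8) also separates the termination mechanisms. The trapping probability per step, $e^{-z}$, grows along the path, whereas it was taken to be constant in [2]. The retracing probability per step is

$$1-r_t-T_t=(1-e^{-z})\,\frac{y\,[1-\mu(z)]}{1-y\mu(z)}+O(1/N),\qquad y=\frac t{N-1}.$$

## 6. Generalized non-backtracking walks

For $t\le S$ we have $D_t=0$, and Eq. (5) gives exactly $r_t=1-q^{N-1-t}$, as for the self-avoiding walk [3]. Later steps are described by the following result.

**Theorem 2.** *Let $1\le S\le t\le N-2$, $0<p\le1$ and $M=N-1-S$. The equations*

$$a_j=m_j-\sum_{i\sim j}\mu(pa_i),\qquad j=0,\dots,t,\tag{12}$$

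*have a unique positive solution. Iterating them from any positive vector reduces the maximal error by a factor of at least two per iteration. Moreover,*

$$r_t=c(t)\,\phi(pa_t)\,e^{O(1/M)},\qquad T_t=e^{-pa_t}+O(1/M).\tag{13}$$

The proof is in Appendix A. To make the result explicit, put $u=t-S\le M/2$. For $i<u$ we have $a_i=N-1-O(u)$ and $a_i\ge M/2$, so $\mu(pa_i)=\mu(c)+O(u/M)$ by Eq. (6). Thus $a_t=M-u\mu(c)+O(u^2/M)$. Inserting this in Eq. (13), with $c(t)=c(S)(1-u/M)$, and summing the logarithms gives

$$\frac{P(d>S+u)}{P(d>S)}=\exp\left[-\beta_Su-\frac{\kappa_S\,u^2}{2(N-1-S)}+O\!\left(\frac uM+\frac{u^3}{M^2}\right)\right],\tag{14}$$

where

$$\beta_S=-\ln\left[1-e^{-c(S)}\right],\qquad\kappa_S=1-c(S)\,\mu(c(S))\,\mu(c).$$

The Rayleigh parameter therefore depends on $S$, unlike the one in the final formula of [2]. This affects the bulk of the distribution. For example, if $S\sim N/2$ and $c\gg\ln N$, then $d-S$ is asymptotically Rayleigh with scale $\sqrt{N/2}$ rather than $\sqrt N$.

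## 7. The distribution on a single network

Let $P_G(d>\ell)$ be the tail on a given network $G$, starting from a uniformly chosen non-isolated node. For a self-avoiding path $\gamma=(x_0,\dots,x_n)$ in $G$, let $W(\gamma)$ be the product over $j<n$ of the inverse number of permitted neighbors of $x_j$. With $Z_n=\sum_\gamma W(\gamma)$,

$$P_G(d>\ell)=\frac{Z_{\ell+1}}{Z_1},\qquad \mathbb E Z_n=NQ_n .$$

Here $Z_1$ is the number of non-isolated nodes.

### 7.1 The bulk

For $S=1$ the bulk of the distribution is self-averaging:

$$\sup_{c\ge1}\ \sup_\ell\ \mathbb E\,\big|P_G(d>\ell)-P(d>\ell)\big|\to0\qquad(N\to\infty).\tag{15}$$

To see this, couple the walks on $G$ and on $G$ without a link $e$ through the labels of Sec. 3. They agree until $e$ is used. Deleting $e$ thus changes $Z_n/N$ by at most $\sum_{j\le n}[\nu_j(e^+)+\nu_j(e^-)]$. Here $e^\pm$ are the orientations of $e$, and $\nu_j$ is the law of the $j$th directed link of an NBW which is allowed to retrace.

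The transition matrix on directed links is doubly substochastic, so $\|\nu_j\|_2\le\|\nu_1\|_2$. Also,

$$\mathbb E\|\nu_1\|_2^2=N^{-1}\,\mathbb E\big[1/\deg(x_0);\ \deg(x_0)\ge1\big]\le\frac2{cN}.$$

The Efron–Stein inequality [10] gives ${\rm Var}(Z_n/N)\le4n^2/(cN)$. Consequently,

$$\mathbb E|Z_n/N-Q_n|\le2\min\big(n/\sqrt{cN},\,Q_n\big).$$

By Eq. (11) this tends to zero uniformly. One splits at $n=N^{1/3}$ if $c\le\frac14\ln N$, and at $n=c^{1/4}\sqrt N$ otherwise. Since $Q_1\ge1-1/e$, Eq. (15) follows.

### 7.2 The tail

Fix $c>1$ and let $K$ be a Poisson variable of mean $c$. Define

$$\Lambda(\theta)=\ln\left[c\,\mathbb E(1+K)^{-\theta}\right]=\ln\mathbb E\left[K^{1-\theta};K\ge1\right],\qquad s(\theta)=\Lambda(\theta)-\theta\Lambda'(\theta).$$

The function $\Lambda$ is strictly convex, with $\Lambda(1)=-\beta$. Hence $s$ decreases strictly on $[0,1]$, starting from $s(0)=\ln c>0$.

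**Theorem 3.** *Fix $c>1$ and let $S=S(N)\ge1$ be arbitrary. Suppose that $\ell\to\infty$, $\ell/N\to0$ and $(\ln N)/\ell\to\tau\in[0,\infty]$. Then, in probability,*

$$\frac1\ell\ln P_G(d>\ell)\to F(\tau)=\min_{0<\theta\le1}\frac{\Lambda(\theta)+(1-\theta)\tau}{\theta},\tag{16}$$

*where $F(\infty)=-\beta$.*

*Proof.* For finite $\tau$, the expression being minimized has derivative $-[s(\theta)+\tau]/\theta^2$. The minimizer $\theta_\tau$ thus equals $1$ if $s(1)+\tau\ge0$, and otherwise solves $s(\theta)=-\tau$. Set $\theta_\infty=1$. In all cases

$$F(\tau)=\Lambda'(\theta_\tau)+s(\theta_\tau).$$

Since $Z_1/N\to1-e^{-c}$ in probability, it suffices to study $Z_n/N$ with $n=\ell+1$.

The permitted neighbors of $x_j$ include $x_{j+1}$ and all its neighbors outside the path. The numbers of the latter are independent binomial variables, which converge in law to $K$. For $0<\theta\le1$, therefore,

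$$\mathbb E Z_n^\theta\le\mathbb E\sum_\gamma W(\gamma)^\theta\le Ne^{n[\Lambda(\theta)+o(1)]}.$$

Markov's inequality at $\theta=\theta_\tau$ gives the upper bound in Eq. (16).

Appendix B shows that if $0<\theta\le1$ and $s(\theta)+\tau>0$, then for every $\varepsilon>0$, with probability tending to one,

$$Z_n\ge N\exp\{n[\Lambda'(\theta)+s(\theta)-4\varepsilon]\}.\tag{17}$$

Letting $\theta\uparrow\theta_\tau$ and $\varepsilon\downarrow0$ gives the lower bound. ∎

The single-network rate equals the ensemble rate $-\beta$ exactly when $s(1)+\tau\ge0$, where

$$s(1)=\mathbb E[\ln K\,|\,K\ge1]+\ln(1-e^{-c}).\tag{18}$$

Both terms increase with $c$, the first because the conditioned Poisson law is stochastically increasing. Summing the series gives $s(1)\simeq-0.0015$ at $c=1.12$ and $s(1)\simeq0.007$ at $c=1.13$. Eq. (18) thus has a unique zero, $c_*\simeq1.12$, which separates two regimes.

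- For $c\ge c_*$, the two rates agree throughout $1\ll\ell\ll N$.
- For $1<c<c_*$, they agree up to $\ell\sim\ln N/|s(1)|$. Beyond this length the tail on a typical network decays strictly faster, and the ensemble average is carried by rare networks.

## 8. Summary and discussion

Conditioning an NBW on survival couples the nodes of its path through a ferromagnetic interaction. The mean-field solution of this system gives the survival probability per step to relative accuracy $1/N$, at every time and every mean degree. This yields the whole distribution of first hitting times, corrects the Rayleigh parameter of [2], and extends to any memory length.

On a single network the bulk of the NBW distribution follows the ensemble average. The exponential rate of the tail does so throughout $1\ll\ell\ll N$ only for $c\ge c_*$. This threshold lies strictly above the percolation threshold and is the same for every memory length, including the self-avoiding walk.

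Theorem 3 determines only the exponential rate. The subexponential fluctuations between networks, and the single-network rate for $\ell$ proportional to $N$, are not determined here.

## Appendix A. Proof of Theorem 2 and of Eq. (8)

**Properties of $\mu$.** Consider the density $e^{-zv}/\phi(z)$ on $[0,1]$. Its mean is $\mu$, its variance is $-\mu'$ and its third central moment is $\mu''$. It is stochastically smaller than both the uniform law and the exponential law of rate $z$. Thus its mean is at most $\min(1/2,1/z)$ and its second moment is at most $2/z^2$. Since $0\le v\le1$, Eq. (6) follows.

Writing $\mu(2b)=\frac12-\frac12(\coth b-1/b)$ shows that convexity is equivalent to $\sinh^3b\ge b^3\cosh b$. This inequality holds term by term in the Taylor series. By convexity, for $a>0$ and $A\ge0$,

$$|\mu(pA)-\mu(pa)|\le\sigma(a)\,|A-a|,\qquad\sigma(a)=\frac{1/2-\mu(pa)}{a},\tag{A1}$$

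and $\sigma$ is decreasing.

**The mean-field equations.** We have $D_j\le t-S\le M\le m_j$. The right-hand side of Eq. (12) therefore maps $\prod_j[m_j/2,m_j]$ into itself, and it has a fixed point by Brouwer's theorem. The smallest component $a_*$ of a positive solution satisfies $a_*\ge M[1-\mu(pa_*)]$. Hence

$$M\sigma(a_j)\le\frac{1/2-\mu(pa_*)}{1-\mu(pa_*)}\le\frac12\qquad\text{for all }j.\tag{A2}$$

Eqs. (A1) and (A2) imply uniqueness and the convergence of the iteration.

We may now assume that $M$ is large. For bounded $M$, Eq. (13) is immediate from Eq. (5), because $(1-v)^{M-1}\le g_t(v)\le1$ and $pa_t\le M$.

**A single spin.** The function $g_j$ is a product of $m_j-1$ factors $1-pv\omega$ with $\omega\in[0,1]$. The coefficients $\omega$ add up to

$$A_j=m_j-1-\sum_{i\sim j}(1-w_i).$$

Using $e^{-b}(1-b^2)\le1-b\le e^{-b}$ for $b\in[0,1]$, we obtain

$$e^{-pA_jv}(1-p^2A_jv^2)\le g_j(v)\le e^{-pA_jv}.\tag{A3}$$

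Integration gives

$$1-\frac2{A_j}\le\frac1{\phi(pA_j)}\int_0^1g_j\,dv\le1.\tag{A4}$$

For $j<t$, the conditional law of $v_j$ is therefore within total variation distance $2/A_j$ of the density proportional to $e^{-pA_jv}$. Furthermore, $0\le w_j-(1-v_j)\le pv_j$ and $p\mu(pA_j)\le1/A_j$. We can thus write

$$w_j=1-\mu(pA_j)+\delta_j+\eta_j,\qquad|\eta_j|\le\min(1,3/A_j),\tag{A5}$$

where $\delta_j$ is $w_j$ minus its conditional mean given the other spins.

Since $g_i$ is non-increasing, $w_i\ge1-v_i\ge1/2$ with conditional probability at least $1/2$, whatever the other spins are. Hence $2A_j$ stochastically dominates a binomial variable with parameters $m_j-1$ and $1/2$. Chernoff's bound gives, under $\langle\cdot\rangle$,

$${\rm Prob}(A_j<M/8)\le Ce^{-M/C}.\tag{A6}$$

In particular, $\langle\eta_j^2\rangle=O(M^{-2})$.

**Fluctuations of the local fields.** The following estimate is in the spirit of Chatterjee's treatment of mean-field equations [11]. For $i\ne k$, let $A_k'$ be $A_k$ with $w_i$ replaced by $1$. The quantity $w_k-1+\mu(pA_k')$ does not depend on $v_i$, so it is orthogonal to $\delta_i$. Also $A_k\le A_k'\le A_k+1$. By Eqs. (6), (A5) and (A6),

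$$\langle\delta_i\delta_k\rangle=\big\langle\delta_i\,[\mu(pA_k)-\mu(pA_k')-\eta_k]\big\rangle=O(1/M).$$

It follows that $\big\langle(\sum_{i\sim j}\delta_i)^2\big\rangle=O(M)$. Eqs. (12) and (A5) give

$$A_j-a_j=\sum_{i\sim j}[\mu(pa_i)-\mu(pA_i)]+\sum_{i\sim j}(\delta_i+\eta_i)-1.\tag{A7}$$

Let $E=\max_j\langle(A_j-a_j)^2\rangle^{1/2}$. Eqs. (A1), (A2) and (A7) imply $E\le E/2+O(\sqrt M)$, and so $E^2=O(M)$.

Next, for every $A\ge0$,

$$\mu(pA)=\mu(pa_i)+p\mu'(pa_i)(A-a_i)+O\big((A-a_i)^2/M^2\big).$$

For $A\ge a_i/2$ this is Taylor's formula with Eq. (6). For $A<a_i/2$ it holds because the remainder is bounded while $|A-a_i|\ge M/4$.

Average Eq. (A7), and use $|p\mu'(pa_i)|\le\sigma(a_i)\le1/(2M)$. The quantity $B=\max_j|\langle A_j\rangle-a_j|$ then satisfies $B\le B/2+O(1)$. We conclude that

$$\langle A_t\rangle=a_t+O(1),\qquad\langle(A_t-a_t)^2\rangle=O(M).\tag{A8}$$

**The next step of the walk.** Let $h(A)$ be either $\phi(pA)/\phi(pa_t)$ or $e^{-pA}$. On $[M/8,M]$ both functions satisfy

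$$h=O(1),\qquad h'=O(1/M),\qquad h''=O(1/M^2).$$

For the first one, use that $\phi(z)$ decreases, $z\phi(z)$ increases, $|\phi'|\le\phi/z$ and $\phi''\le2\phi/z^2$. On all of $[0,M]$ both functions are $O(M)$. Taylor's formula, with Eqs. (A6) and (A8), gives

$$\langle h(A_t)\rangle=h(a_t)+O(1/M).$$

Combining this with Eqs. (5), (A4) and (A6) gives the formula for $r_t$. By Eq. (A3), $qg_t(1)=e^{-pA_t}+O(1/A_t)$, which gives the formula for $T_t$. This proves Theorem 2.

**The case $S=1$.** Let $a=z/p$, where $z$ solves Eq. (7) with $y=t/(N-1)$. Then $a=N-1-t\mu(pa)$, and $t\sigma(a)\le1/2$ as in Eq. (A2). Subtracting from Eq. (12),

$$a_j-a=(m_j-N+1)+(t-D_j)\mu(pa)+\sum_{i\sim j}[\mu(pa)-\mu(pa_i)].$$

Here $0\le t-D_j\le3$ and $|m_j-N+1|\le1$. Eq. (A1) therefore gives $\max_j|a_j-a|=O(1)$. The derivatives of $\ln\phi(pA)$ and of $e^{-pA}$ are bounded in modulus by $1/A$. Replacing $pa_t$ by $z$ in Eq. (13) thus proves Eq. (8). ∎

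## Appendix B. Proof of Eq. (17)

The required paths can be far more numerous than the nodes, so they cannot all be placed in a tree inside $G$. Instead, we dilute the network and find one path which survives the dilution. Percolation on blocks of generations follows Lyons and Pemantle [12], and the search for a long path follows Ajtai, Komlós and Szemerédi [13]. Branching random walk explorations are also used for paths of low average weight [14,15].

Write $s=s(\theta)$ and $\Lambda'=\Lambda'(\theta)$. Take $\varepsilon<s+\tau$, and also $\varepsilon<s$ if $s>0$. The abbreviation whp means with probability tending to one.

**Blocks.** Consider the first $k$ generations of a Galton–Watson tree with offspring $K$. Call a node of generation $k$ *good* if the product of the inverse offspring numbers of its $k$ ancestors is at least $e^{k(\Lambda'-\varepsilon)}$.

Along a line of descent, the offspring numbers are size-biased and hence distributed as $1+K$. Let $Y=-\sum_{i=1}^k\ln(1+K_i)$, with independent copies $K_i$ of $K$. The expected number of good nodes is

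$$c^k\,{\rm Prob}\big(Y\ge k(\Lambda'-\varepsilon)\big)\ge e^{k\Lambda(\theta)}\,\mathbb E^*\big[e^{-\theta Y};\,|Y-k\Lambda'|\le k\varepsilon/2\big].$$

Here $\mathbb E^*$ refers to the law tilted by $e^{\theta Y}$, under which each summand of $Y$ has mean $\Lambda'$. By the law of large numbers, the right-hand side is at least $[1-o(1)]e^{k(s-\varepsilon/2)}$ as $k\to\infty$.

Let $X$ be the number of good nodes, set to zero if the block has more than $\Delta$ nodes. By monotone convergence we can fix $k$, and then $\Delta$, so that

$$\bar X=\tfrac12\,\mathbb EX\ge2e^{k(s-\varepsilon)} .$$

Since $Z_n$ is non-increasing in $n$, we may round $n$ up and assume $n=kL$, where $L\to\infty$.

**Dilution.** Choose the parameters

$$\begin{aligned}\lambda&=2,& R&=2\Delta L&&\text{if }s>0,\\ \lambda&=e^{k(s-\varepsilon)},& R&=\lceil L^2\lambda^{-L}\rceil&&\text{if }s\le0,\end{aligned}$$

and let $\rho=\lambda/\bar X\le1$. In the second case $\varepsilon-s<\tau$ implies $RL^2=o(N)$.

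Independently of $G$, select a uniformly random set of $R$ *seeds*, and independently declare each node *open* with probability $\rho$. Call a path *marked* if $x_0$ is a seed and $x_k,x_{2k},\dots,x_{Lk}$ are open. A given self-avoiding path is marked with probability $R\rho^L/N$.

**Exploration.** Initially only the seeds are discovered. To explore a node, test its links to the undiscovered nodes, and declare the neighbors found to be its discovered children. To grow a block from a node, explore $k$ generations in this way, aborting as soon as the block exceeds $\Delta$ nodes. Further blocks are grown from the good open nodes of completed blocks.

As long as $o(N)$ nodes have been discovered, the conditional law of each new block converges, uniformly over the past, to that of the Galton–Watson block. For large $N$, each of the finitely many positive values of $X$ thus occurs with at least half its limiting probability. By discarding some good open nodes, we can make their numbers in successive blocks independent copies of a variable $\xi\le\Delta$ with mean $\rho\bar X=\lambda$.

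We claim that whp a chain of $L$ blocks, ending at a good open node, is found after discovering $o(N)$ nodes.

*Case $s>0$.* Grow the blocks in depth-first order, taking a new seed when no other node is waiting. Suppose that level $L$ is not reached within $2\Delta L$ blocks. The seeds cannot run out earlier. At that time at least $\sum\xi-2\Delta L$ non-seed nodes are waiting, and this exceeds $\Delta L$ whp because $\lambda=2$. But depth-first order leaves at most $\Delta$ waiting nodes at each level, a contradiction. Only $O(n)=o(N)$ nodes are discovered.

*Case $s\le0$.* Now $\lambda<1$. The number of level-$L$ descendants of a seed has mean $\lambda^L$ and second moment at most $\lambda^L(1+\Delta L)$. Each seed therefore reaches level $L$ with probability at least $\lambda^L/(1+\Delta L)$. Since $R\lambda^L\ge L^2$, some seed succeeds whp. The expected number of blocks is at most $RL$, so whp it is at most $RL^2=o(N)$.

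**The weight of the path.** The chain defines a marked self-avoiding path of $n$ steps. A permitted neighbor of $x_j$, for $j<n$, is either a child of $x_j$ or a discovered node whose link to $x_j$ was never tested.

Given the exploration, untested links are present independently with probability $p$. The expected number of such extra neighbors along the path is at most $n\cdot o(N)\cdot p=o(n)$. Each of them reduces the weight by a factor of at most two. Hence whp the path belongs to

$$\Gamma=\{\gamma:\ W(\gamma)\ge e^{n(\Lambda'-2\varepsilon)}\},$$

a set of $n$-step paths which depends only on $G$.

**Counting.** We have shown that $\Gamma$ contains a marked path whp. Thus, whp over $G$, the conditional probability of this event is at least $1/2$. By the union bound it is also at most $|\Gamma|R\rho^L/N$. With either choice of parameters, this gives

$$|\Gamma|\ge\frac N{2R\rho^L}\ge Ne^{n(s-\varepsilon)-o(n)} .$$

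Eq. (17) follows from $Z_n\ge|\Gamma|\,e^{n(\Lambda'-2\varepsilon)}$. ∎
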